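\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Problem}[Proposition]{Problem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Gr}{Gr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Kinematic formulas for local invariants of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Howard's kinematic formulas for invariant polynomials in the second fundamental form in real space forms. We extend them to invariants containing covariant derivatives, and to complex submanifolds of complex space forms. For a suitable family of invariants, indexed by graphs, all coefficients equal one, as in Nijenhuis' form of the Chern--Federer formula.
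\end{abstract}

\thanks{{\it MSC classification}: 53C65, 53C40, 60B20}
\maketitle

\section{Statement of the results and background}

A kinematic formula evaluates the mean of a geometric quantity over all intersections of a fixed submanifold with a moving one. For the coefficients in Weyl's tube formula, such formulas were found by Federer \cite{federer} and Chern \cite{chern}. Nijenhuis \cite{nijenhuis} noticed that all their constants can be normalized to $1$, a fact which is now explained by the product of valuations \cite{fu06, fu_notes}. Most curvature integrals, for instance the Willmore energy, are not valuations. Howard showed that they satisfy kinematic formulas nevertheless.

To state his result, let $\K$ be $\R$ or $\C$, put $\beta:=\dim_\R \K$, and let $\U_n$ be the orthogonal or unitary group of $\K^n$. Let $X$ be a simply connected real or complex space form of dimension $n$, and $G$ its group of (holomorphic) isometries. If $\K=\C$, all submanifolds and dimensions are complex. Let $\sigma_n$ be the volume of the unit sphere $S^n$ if $\K=\R$, and the volume $\pi^n/n!$ of $\mathbb{CP}^n$ if $\K=\C$. We fix $o \in X$ and normalize the Haar measure on $G$ so that $\{g: go \in \Omega\}$ has measure $\vol(\Omega)/\sigma_n$. Throughout, $M,N \subset X$ are compact submanifolds, possibly with boundary, of dimensions $p,q<n$, and
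\begin{displaymath}
l:=p+q-n \geq 1.
\end{displaymath}

\begin{Theorem}[Howard \cite{howard}] \label{thm_howard}
Let $\K=\R$ and let $P$ be an invariant polynomial of degree $\leq l+1$ in the second fundamental form. There are finitely many invariant polynomials $Q_i,R_i$ such that for all $M,N$
\begin{displaymath}
\int_G \int_{M \cap gN} P \, dg=\sum_i \int_M Q_i \int_N R_i.
\end{displaymath}
\end{Theorem}

The proof produces the right hand side as an unevaluated singular integral over the orthogonal group. This leaves the following problem.

\begin{Problem} \label{problem}
Determine the polynomials $Q_i,R_i$.
\end{Problem}

Apart from the Chern--Federer formula, only special cases seem to have been solved. Chen \cite{chen} treated the squared curvature of the intersection of two surfaces in $\R^3$, and Zhou \cite{zhou} treated powers of the mean curvature when $M$ and $N$ are hypersurfaces. Polynomials of degree two were studied by Kang, Sakai and Suh \cite{kss}, see also \cite{sakai}. In the complex case there is Shifrin's formula for the Chern forms \cite{shifrin}.

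We solve Problem \ref{problem} for every $P$, and in fact for a larger class of integrands. A \emph{local invariant} of $p$-dimensional submanifolds is a $\U_p \times \U_{n-p}$-invariant polynomial in the second fundamental form $h$ and its covariant derivatives. We give $\nabla^j h$ the \emph{weight} $j+1$. Examples are the integrands of the heat coefficients and, if $\K=\C$, products of Chern forms with powers of the K\"ahler form. Invariants containing derivatives are not covered by Theorem \ref{thm_howard}.

Local invariants are described by \emph{diagrams}, which are graphs with tangential and normal edges. A diagram $\Gamma$ prescribes a complete contraction $m(\Gamma)$ of Taylor coefficients of the submanifold, and these contractions span the local invariants. In Section \ref{sec_operators} we write down three weight preserving operators on the span of the diagrams. The operator $A_p$ reconnects the tangential edges and $B_p$ reconnects the normal edges. The operator $T_t$ splits vertices, and it is the identity in the situation of Theorem \ref{thm_howard}. With $A_p^+$ the pseudo-inverse of $A_p$, we set
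\begin{equation} \label{eq_def_I}
I_\Gamma(M):=\frac{1}{\sigma_p}\int_M m(A_p^+T_{-1}B_p\Gamma), \quad p=\dim M.
\end{equation}
Finally, let
\begin{displaymath}
\Delta \Gamma:=\sum_{\Gamma=\Gamma' \sqcup \Gamma''} \Gamma' \otimes \Gamma'',
\end{displaymath}
where the sum runs over all ways to distribute the connected components of $\Gamma$ among the two factors.

\begin{MainTheorem} \label{mainthm_general}
Let $\Gamma$ be a diagram of weight $\leq \beta(l+1)$, and write
\begin{displaymath}
\Delta(B_l^{-1}T_1A_l\Gamma)=\sum_i c_i \, \Gamma_i' \otimes \Gamma_i''.
\end{displaymath}
Then
\begin{displaymath}
\int_G \int_{M \cap gN} m(\Gamma) \, dg=\sigma_l \sum_i c_i \, I_{\Gamma_i'}(M) I_{\Gamma_i''}(N),
\end{displaymath}
and the integral converges absolutely.
\end{MainTheorem}

Diagrams have even weight, and for even $w>\beta(l+1)$ the kinematic integral of $|h|^w$ diverges in general (see Section \ref{sec_examples}). Hence the bound on the weight cannot be raised. If the weight is at most $l$, the formula takes the shape which Nijenhuis found for the tube coefficients.

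\begin{MainTheorem} \label{mainthm_nijenhuis}
For every diagram $\Gamma$ of weight $\leq l$,
\begin{displaymath}
\int_G I_\Gamma(M \cap gN) \, dg=\sum_{\Gamma=\Gamma' \sqcup \Gamma''} I_{\Gamma'}(M) I_{\Gamma''}(N).
\end{displaymath}
If $w \leq p$, the integrands in \eqref{eq_def_I} with $\Gamma$ of weight $\leq w$ span the local invariants of weight $\leq w$. If also $w \leq 2(n-p)$, they form a basis.
\end{MainTheorem}

In large dimensions and codimensions, the algebra dual to the kinematic formulas is therefore a truncated polynomial algebra with one generator for each connected diagram. The following special case of Theorem \ref{mainthm_general} extends the formulas of Chen and Zhou to arbitrary codimensions.

\begin{Corollary} \label{cor_mean}
Let $\K=\R$ and put
\begin{displaymath}
\mathcal M_i(M):=\int_M \int_{\Gr_l(T_xM)} \big|\tr (h|_E)\big|^{2i} \, dE \, dx,
\end{displaymath}
where $dE$ is the invariant probability measure. If $2k \leq l+1$, then
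\begin{displaymath}
\int_G \int_{M \cap gN} |\tr h|^{2k} \, dg=\frac{\sigma_l}{\sigma_p\sigma_q} \sum_{i+j=k} \frac{\binom{p/2}{i}\binom{q/2}{j}}{\binom{l/2}{k}} \mathcal M_i(M) \mathcal M_j(N).
\end{displaymath}
\end{Corollary}

The proof is a variant of the template method, in which the constants of a kinematic formula are computed from examples (see \cite{fu_notes}). Our templates are zero sets of power series with a Gaussian linear part and an arbitrary invariant nonlinear part. Intersecting two of them amounts to concatenating the equations, and there are enough of them to imitate any given submanifold.

Two ingredients come from random matrix theory. One is the formula for the moments of an inverse Wishart matrix, due to Graczyk, Letac and Massam \cite{glm} and to Matsumoto \cite{matsumoto}. The other is the idea of attaching cumulants to an invariant distribution by expanding its moments in invariant tensors, see Capitaine and Casalis \cite{cc} and Kunisky, Moore and Wein \cite{kmw}. The link between Gaussian zero sets and the Chern--Federer formula was used by B\"urgisser \cite{buergisser} to find the expected tube coefficients of random real varieties. In Theorem \ref{thm_kostlan} we extend his result for Kostlan polynomials to other local invariants.

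Our method does not cover real submanifolds of complex space forms, whose tangent spaces form a continuum of orbits. It also leaves open whether the tube coefficients are the only intrinsic invariants whose kinematic formulas are again intrinsic.

\section{Three operators} \label{sec_operators}

Fix an even number $w$. Let $J(p,a)$ be the space of power series $\phi:\K^p \to \K^a$ without constant and linear terms, truncated after degree $w+1$. The entries of the tensor $\phi_d:=D^d\phi(0)$ and their conjugates have weight $d-1$. A polynomial on $J(p,a)$ means a polynomial with complex coefficients in these quantities.

An orthonormal frame at $x \in X$ determines a $\K$-analytic chart centered at $x$, namely the affine chart of the flat or projective model, scaled so as to be isometric at $x$. These charts are permuted by $G$, and a change of frame acts linearly by an element of $\U_n$. In an adapted chart, $M$ is the graph of a map with Taylor polynomial $\phi \in J(p,n-p)$, unique up to $\U_p \times \U_{n-p}$.

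The entries of $\nabla^jh$ at $x$ are polynomials of weight $\leq j+1$ in $\phi$. Its $\K$-multilinear part is $\phi_{j+2}$ plus a polynomial in $\phi_2,\ldots,\phi_{j+1}$. Hence local invariants of weight $\leq w$ are the same as invariant polynomials of weight $\leq w$ on $J(p,n-p)$. We evaluate such polynomials on germs of submanifolds at $0 \in \K^n$ in the same way.

\begin{Definition}
A \emph{shape} $\tau$ consists of finite sets $V$ of vertices and $H$ of legs, where each leg is attached to one vertex and each vertex $v$ has $d(v) \geq 2$ legs. Its weight is $|H|-|V|$. A \emph{diagram} is a triple $\Gamma=(\tau,\pi,\rho)$, where $\pi$ is a matching of $H$ (the tangential edges) and $\rho$ is a matching of $V$ (the normal edges).

All matchings are perfect. If $\K=\C$, each vertex is white or black, legs have the color of their vertex, and matchings must pair opposite colors.
\end{Definition}

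Connected components are formed with respect to both kinds of edges. We only consider shapes of weight $\leq w$, so that $|V| \leq w$ and $|H| \leq 2w$. Let $\D$ be the finite-dimensional complex vector space spanned by the isomorphism classes of these diagrams, including the empty one.

For $\phi \in J(p,a)$ put
\begin{displaymath}
\phi^\tau:=\bigotimes_{v \in V} \phi_{d(v)} \in (\C^p)^{\otimes H} \otimes (\C^a)^{\otimes V},
\end{displaymath}
where the factors at black vertices are conjugated. A matching $\pi$ defines a tensor $\delta_\pi$, the product of the Kronecker symbols of its pairs. With $\langle \cdot,\cdot \rangle$ denoting bilinear contraction, we set
\begin{displaymath}
m(\Gamma)(\phi):=\langle \phi^\tau, \delta_\pi \otimes \delta_\rho \rangle.
\end{displaymath}
By the first fundamental theorem \cite{weyl}, the invariant tensors are spanned by the $\delta_\pi \otimes \delta_\rho$. Thus $m$ maps $\D$ onto the invariant polynomials of weight $\leq w$.

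Let $c(\pi,\pi')$ be the number of cycles in the union of two matchings. In dimension $p$ we have $\langle \delta_\pi,\delta_{\pi'} \rangle=p^{c(\pi,\pi')}$. The Moore--Penrose inverse of this Gram matrix is the Weingarten matrix $\Wg_p(\pi,\pi')$. Define
\begin{align*}
A_p(\tau,\pi,\rho) & :=\sum_{\pi'} p^{c(\pi,\pi')} (\tau,\pi',\rho),\\
A_p^+(\tau,\pi,\rho) & :=\sum_{\pi'} \Wg_p(\pi,\pi') (\tau,\pi',\rho),\\
B_p(\tau,\pi,\rho) & :=(-1)^{|V|/2} \sum_{\rho'} (1-\beta-p)^{c(\rho,\rho')} (\tau,\pi,\rho').
\end{align*}

\begin{Lemma} \label{lemma_invertible}
The operator $A_p$ is invertible if $w \leq p$, and $B_p$ is invertible if $w \leq \beta(p+1)$. For every $p$ we have $m(A_p^+A_p\Gamma)=m(\Gamma)$ on $J(p,a)$.
\end{Lemma}

\proof
On the matchings of $2k$ points, the matrix $(z^{c(\pi,\pi')})$ has the eigenvalues
\begin{equation} \label{eq_eigenvalues}
\prod_{(i,j) \in \lambda} \Big(z+\frac{2}{\beta}(j-1)-(i-1)\Big),
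\end{equation}
where $\lambda$ runs over the partitions of $k$. See \cite[Section 2.2]{cms}, which also contains character formulas for the pseudo-inverse. All factors are positive if $z=p \geq k$. All factors are negative if $z=1-\beta-p$ and $2k \leq \beta(p+1)$. This proves the first two claims.

Next, $\Gamma-A_p^+A_p\Gamma=\sum_{\pi'} x_{\pi'}(\tau,\pi',\rho)$, where $(x_{\pi'})$ is a real vector in the kernel of the Gram matrix. Hence $\sum x_{\pi'}\delta_{\pi'}=0$, which gives the last claim.
\endproof

To define the third operator, identify each vertex of $\tau$ with the set of its legs. A \emph{nesting} is a family $F$ of subsets of $H$ with the following properties. Each $S \in F$ has at least two elements and is a proper subset of a vertex. Any two members of $F$ are disjoint, or one contains the other.

The \emph{parent} of a leg is the smallest member of $V \cup F$ containing it. The parent of $S \in F$ is the smallest member of $V \cup F$ properly containing $S$. Let $\tau_F$ be the shape with vertex set $V \cup F$ whose legs are the old legs, attached to their parents, and one new leg $e_S$ for each $S \in F$, attached to the parent of $S$. Colors are inherited. Every vertex of $\tau_F$ has at least two legs, and $\tau_F$ has the same weight as $\tau$.

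A matching $\nu$ of $F$ pairs the new vertices and also the new legs. We set
\begin{displaymath}
T_t(\tau,\pi,\rho):=\sum_{F} \sum_\nu t^{|F|/2} \, (\tau_F,\pi \cup \nu,\rho \cup \nu).
\end{displaymath}
This is a polynomial in $t$, and $T_0$ is the identity. If every vertex of $\Gamma$ has two legs, then only $F=\emptyset$ occurs and $T_t\Gamma=\Gamma$.

For example, let $\K=\R$ and let $\Gamma$ consist of two vertices joined by three tangential edges and one normal edge. There are nine nestings with two members. If $h^1,\ldots,h^a$ are the normal components of $h$, then
\begin{displaymath}
m(T_t\Gamma)=|\nabla h|^2+3t|h|^4+6t \sum_{i,j} \tr(h^ih^ih^jh^j).
\end{displaymath}

\section{Random templates}

\begin{Definition}
A \emph{template} on $J(r,a)$ is a $\U_r$-invariant complex Borel measure $\mu$ for which all polynomials of weight $\leq w$ are absolutely integrable. A functional $\kappa \in \D^*$ is a \emph{cumulant} of $\mu$ if for every shape $\tau$ there are tensors $Y_{\tau,\pi} \in (\C^a)^{\otimes V}$ such that
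\begin{displaymath}
\int \phi^\tau d\mu(\phi)=\sum_\pi \delta_\pi \otimes Y_{\tau,\pi}, \qquad \kappa(\tau,\pi,\rho)=\langle Y_{\tau,\pi},\delta_\rho \rangle \quad \text{for all } \pi,\rho.
\end{displaymath}
\end{Definition}

Contracting with $\delta_\pi \otimes \delta_\rho$ gives
\begin{equation} \label{eq_moments}
\int m(\Gamma) \, d\mu=\kappa(A_r\Gamma).
\end{equation}
In particular, a template has at most one cumulant if $r \geq w$.

\begin{Lemma} \label{lemma_sum}
Let $\kappa',\kappa''$ be cumulants of templates $\mu',\mu''$ on $J(n,a)$ and $J(n,b)$. Then $(\kappa' \otimes \kappa'') \circ \Delta$ is a cumulant of the template $\mu' \times \mu''$ on $J(n,a+b)$.
\end{Lemma}

\proof
Write $\eta=\eta'+\eta''$ according to $\K^{a+b}=\K^a \oplus \K^b$. Then $\eta^\tau$ is the sum of the tensors $(\eta')^{\tau'} \otimes (\eta'')^{\tau''}$ over all splittings $\tau=\tau' \sqcup \tau''$ of the vertex set. We may therefore take
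\begin{displaymath}
Y_{\tau,\pi}:=\sum_{(\tau,\pi)=(\tau',\pi') \sqcup (\tau'',\pi'')} Y'_{\tau',\pi'} \otimes Y''_{\tau'',\pi''}.
\end{displaymath}
Since $\K^a$ and $\K^b$ are orthogonal, the contraction of a summand with $\delta_\rho$ vanishes unless $\rho$ splits as well. The remaining summands correspond to the terms of $\Delta(\tau,\pi,\rho)$.
\endproof

Let $n=p+a$. For a matrix $L \in \K^{a \times n}$ of rank $a$ and $\eta \in J(n,a)$, let $Z(L,\eta)$ be the germ at $0$ of the $p$-dimensional submanifold
\begin{displaymath}
\{z \in \K^n: Lz=\eta(z)\}.
\end{displaymath}
Let $\gamma_a$ be the probability measure on $\K^{a \times n}$ whose density is proportional to
\begin{displaymath}
\det(LL^*)^{\beta/2} e^{-\beta \tr(LL^*)/2}.
\end{displaymath}

\begin{Proposition} \label{prop_templates}
The operator $T_{-1}$ is the inverse of $T_1$. If $n=p+a$ and $w \leq \beta(p+1)$, then the following statements hold.
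\begin{enumerate}
\item[(a)] For $\Gamma \in \D$, the function $m(\Gamma)(Z(L,\eta))$ is a polynomial of weight $\leq w$ in $\eta$. Its coefficients are bounded by a constant multiple of $1+\|(LL^*)^{-1}\|^{w/2}$, and this function is $\gamma_a$-integrable.
\item[(b)] If $\kappa$ is a cumulant of a template $\mu$ on $J(n,a)$, then
\begin{displaymath}
\iint m(\Gamma)(Z(L,\eta)) \, d\gamma_a(L) \, d\mu(\eta)=\kappa(B_p^{-1}T_1A_p\Gamma).
\end{displaymath}
\item[(c)] For every $\phi \in J(p,a)$, the functional
\begin{displaymath}
\kappa_\phi(\Gamma):=m(A_p^+T_{-1}B_p\Gamma)(\phi)
\end{displaymath}
is a cumulant of some template $\mu_\phi$ on $J(n,a)$.
\end{enumerate}
\end{Proposition}

This will be proved in Section \ref{sec_proof}. Together with Lemma \ref{lemma_invertible}, it shows that every invariant polynomial $Q$ of weight $\leq w$ satisfies
\begin{equation} \label{eq_imitate}
Q(\phi)=\iint Q(Z(L,\eta)) \, d\gamma_a(L) \, d\mu_\phi(\eta).
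\end{equation}

We next reduce the kinematic integral to an integral over $\U_n$. For subspaces $E',E''$ of a Euclidean space, let $[E',E'']$ be the volume of the parallelepiped spanned by real orthonormal bases of their orthogonal complements. The coarea formula gives, for measurable $f \geq 0$,
\begin{multline} \label{eq_coarea}
\int_G \int_{M \cap gN} f(g,x) \, dx \, dg\\
=\frac{1}{\sigma_n} \int_M \int_N \int_{\{g:gy=x\}} f(g,x) \, [T_xM,g_*T_yN] \, dg \, dy \, dx,
\end{multline}
where the inner integral is taken with respect to the invariant probability measure \cite[Section 2]{howard}. Taking $f=1$ and great spheres in $S^n$, or projective subspaces of $\mathbb{CP}^n$, we find
\begin{displaymath}
C:=\int_{\U_n} [\K^p,u\K^q] \, du=\frac{\sigma_n\sigma_l}{\sigma_p\sigma_q}.
\end{displaymath}

Put $a:=n-p$ and $b:=n-q$. If $L$ is obtained by stacking $L' \in \K^{a \times n}$ and $L'' \in \K^{b \times n}$, then
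\begin{displaymath}
\det(LL^*)^{\beta/2}=\det(L'L'^*)^{\beta/2} \det(L''L''^*)^{\beta/2} \, [\ker L',\ker L''].
\end{displaymath}
Under $\gamma_a \times \gamma_b$ the two kernels are independent and uniformly distributed. Comparing total masses, we obtain
\begin{equation} \label{eq_gamma}
[\ker L',\ker L''] \, d\gamma_a(L') \, d\gamma_b(L'')=C \, d\gamma_{a+b}(L).
\end{equation}

\begin{Lemma} \label{lemma_kernel}
Let $w \leq \beta(l+1)$ and $\Gamma \in \D$. For germs $Z',Z''$ at $0 \in \K^n$ of dimensions $p,q$, with Taylor polynomials $\phi \in J(p,a)$ and $\psi \in J(q,b)$, set
\begin{displaymath}
k(Z',Z''):=\int_{\U_n} m(\Gamma)(Z' \cap uZ'') \, [T_0Z',uT_0Z''] \, du.
\end{displaymath}
The integral converges absolutely, locally uniformly in $(\phi,\psi)$. It is a finite sum of products $Q(\phi)R(\psi)$ of invariant polynomials of weight $\leq w$.
\end{Lemma}

\proof
The integral does not change if $Z'$ or $Z''$ is rotated, so we may assume that they are the graphs of $\phi$ and $\psi$. For almost all $u$ we have $Z' \cap uZ''=Z(L_u,\eta_u)$. Here $L_u$ consists of two blocks with orthonormal rows, and $\eta_u$ is obtained from $(\phi,\psi)$ by linear substitutions of norm $\leq 1$. Put $W_u:=L_uL_u^*$. By Proposition \ref{prop_templates}(a), $m(\Gamma)(Z' \cap uZ'')$ is a polynomial of weight $\leq w$ in $(\phi,\psi)$ with coefficients $O(1+\|W_u^{-1}\|^{w/2})$.

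Under $\gamma_a \times \gamma_b$, polar decomposition of $L'$ and $L''$ shows that $LL^*$ is distributed as $DW_uD$, where $u$ is Haar distributed and $D$ is an independent positive definite matrix. We have $\|W_u^{-1}\| \leq \|D\|^2 \|(DW_uD)^{-1}\|$. By \eqref{eq_gamma} and Proposition \ref{prop_templates}(a),
\begin{displaymath}
\E\big(\|D\|^{-w}\big) \int_{\U_n} \|W_u^{-1}\|^{w/2} [\K^p,u\K^q] \, du \leq C \int \|(LL^*)^{-1}\|^{w/2} d\gamma_{a+b}<\infty.
\end{displaymath}
The first factor is positive, which proves the convergence. Consequently $k$ is a polynomial of weight $\leq w$ in $(\phi,\psi)$. It is invariant in each argument separately, and hence a sum of products of invariants.
\endproof

\proof[Proof of Theorem \ref{mainthm_general}]
Let $w$ be the weight of $\Gamma$, and let $\phi,\psi$ be the Taylor polynomials of $M$ at $x$ and of $N$ at $y$. In our charts, the isometries with $gy=x$ are the elements of $\U_n$. By \eqref{eq_coarea} and Lemma \ref{lemma_kernel}, the kinematic integral converges absolutely and equals
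\begin{displaymath}
\frac{1}{\sigma_n} \int_M \int_N k(\phi,\psi) \, dy \, dx.
\end{displaymath}

The same lemma allows us to apply \eqref{eq_imitate} to both arguments of $k$. Thus
\begin{displaymath}
k(\phi,\psi)=\int k\big(Z(L',\eta'),Z(L'',\eta'')\big) \, d\gamma_a(L') \, d\mu_\phi(\eta') \, d\gamma_b(L'') \, d\mu_\psi(\eta'').
\end{displaymath}
We insert the definition of $k$. Since $uZ(L'',\eta'')=Z(L''u^{-1},\eta'' \circ u^{-1})$ and $\gamma_b \times \mu_\psi$ is invariant, the integration over $u$ drops out. Moreover
\begin{displaymath}
Z(L',\eta') \cap Z(L'',\eta'')=Z(L,\eta), \quad \eta:=(\eta',\eta'').
\end{displaymath}
Using \eqref{eq_gamma}, then Lemma \ref{lemma_sum} and Proposition \ref{prop_templates}(b), we get
\begin{align*}
k(\phi,\psi) & =C \iint m(\Gamma)(Z(L,\eta)) \, d\gamma_{a+b}(L) \, d(\mu_\phi \times \mu_\psi)(\eta)\\
& =C \, (\kappa_\phi \otimes \kappa_\psi)\big(\Delta B_l^{-1}T_1A_l\Gamma\big).
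\end{align*}
Fubini's theorem applies because the total variations of the templates are invariant too, and the last integral converges absolutely by Proposition \ref{prop_templates}(a).

By \eqref{eq_def_I}, $\int_M \kappa_\phi(\Gamma') \, dx=\sigma_p I_{\Gamma'}(M)$, and similarly for $N$. Since $C\sigma_p\sigma_q/\sigma_n=\sigma_l$, the theorem follows.
\endproof

\proof[Proof of Theorem \ref{mainthm_nijenhuis}]
If the weight of $\Gamma$ is at most $l$, then $A_l^+=A_l^{-1}$. Applying Theorem \ref{mainthm_general} to $A_l^{-1}T_{-1}B_l\Gamma$ and dividing by $\sigma_l$ gives the formula.

For the remaining claims we may assume that $w$ is even. If $w \leq p$, then $A_p^+T_{-1}B_p$ is an automorphism of $\D$, so the integrands span. Suppose that also $w \leq 2(n-p)$. By \eqref{eq_eigenvalues}, the tensors $\delta_\pi \otimes \delta_\rho$ of a given shape $\tau$ are linearly independent. The polynomial $m(\Gamma)$ determines the average of $\delta_\pi \otimes \delta_\rho$ over the automorphisms of $\tau$. Non-isomorphic diagrams of shape $\tau$ give averages over disjoint orbits, and different shapes give different multidegrees. Hence $m$ is injective.
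\endproof

\section{Proof of Proposition \ref{prop_templates}} \label{sec_proof}

Passing from the equation $Lz=\eta(z)$ to a graph takes two steps. First the rows of $L$ are made orthonormal, which accounts for $B_p^{-1}$. Then the equation is solved for the normal variables, which accounts for $T_1$. Both steps preserve a certain subspace of $\D^*$, and can therefore be undone. We begin with this subspace.

Let $K_a$ be the space of all $\kappa \in \D^*$ such that for every $\tau$ and $\pi$ there is a tensor $Y_{\tau,\pi} \in (\C^a)^{\otimes V}$ with $\kappa(\tau,\pi,\rho)=\langle Y_{\tau,\pi},\delta_\rho \rangle$ for all $\rho$.

\begin{Lemma} \label{lemma_existence}
For every $r \geq 1$, the set of cumulants of templates on $J(r,a)$ is $K_a$.
\end{Lemma}

\proof
Cumulants belong to $K_a$ by definition. Conversely, let $\kappa \in K_a$. The pairing is non-degenerate on the span of the real tensors $\delta_\rho$, so there is a unique choice of $Y_{\tau,\pi}$ in this span. Since $\kappa$ depends only on isomorphism classes, the tensors $\sum_\pi \delta_\pi \otimes Y_{\tau,\pi}$ are then compatible with isomorphisms of shapes.

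The entries of the tensors $\phi^\tau$ are the monomials of weight $\leq w$ on $J(r,a)$. Two entries are the same monomial exactly if they correspond under an isomorphism of shapes. Hence there is a well-defined linear functional on the polynomials of weight $\leq w$ which sends $\phi^\tau$ to $\sum_\pi \delta_\pi \otimes Y_{\tau,\pi}$ for every $\tau$. It is $\U_r$-invariant. Like every functional on a finite-dimensional space of functions, it is a linear combination of point evaluations. Averaging this combination over $\U_r$ yields the required template.
\endproof

For $t \geq 0$ and $\theta \in J(r+a,a)$, let $\mathcal R_t\theta \in J(r,a)$ be the solution $\phi$ of
\begin{displaymath}
\phi(x)=\theta\big(x,\sqrt t \, \phi(x)\big).
\end{displaymath}

\begin{Lemma} \label{lemma_implicit}
The entries of $(\mathcal R_t\theta)_d$ are polynomials of weight $d-1$ in $\theta$. If $\kappa$ is a cumulant of a template $\mu$ on $J(r+a,a)$, then $\kappa \circ T_t$ is a cumulant of $(\mathcal R_t)_*\mu$.
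\end{Lemma}

\proof
Let $x_S=(x_i)_{i \in S}$ be a family of at least two vectors in $\K^r$. Since $\theta$ and $\phi$ have no linear terms, Fa\`a di Bruno's formula reads
\begin{displaymath}
\phi_{|S|}(x_S)=\sum \theta_j(z_{S_1},\ldots,z_{S_j}).
\end{displaymath}
The sum runs over the partitions of $S$ into $j \geq 2$ blocks, with $z_{\{i\}}=(x_i,0)$ and $z_{S'}=(0,\sqrt t \, \phi_{|S'|}(x_{S'}))$ for $|S'| \geq 2$. Iterating this at every vertex of a shape $\tau$, we obtain
\begin{displaymath}
\phi^\tau=\sum_F t^{|F|/2} \, \mathcal C_F(\theta^{\tau_F}),
\end{displaymath}
where $F$ runs over all nestings. The linear map $\mathcal C_F$ restricts the old legs to $\K^r$, restricts each new leg $e_S$ to $\K^a$, and contracts $e_S$ with the index of the vertex $S$. This proves the statement on weights, and it follows that $(\mathcal R_t)_*\mu$ is a template.

Now integrate, using $\int \theta^{\tau_F} d\mu=\sum_{\pi'} \delta_{\pi'} \otimes Y_{\tau_F,\pi'}$. The restriction annihilates $\delta_{\pi'}$ if $\pi'$ pairs an old leg with a new one. Otherwise $\pi'=\pi \cup \nu$, and
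\begin{displaymath}
\mathcal C_F(\delta_{\pi \cup \nu} \otimes Y)=\delta_\pi \otimes \langle Y,\delta_\nu \rangle,
\end{displaymath}
where only the indices in $F$ are contracted. Thus $\int \phi^\tau d\mu=\sum_\pi \delta_\pi \otimes \tilde Y_{\tau,\pi}$ with
\begin{displaymath}
\tilde Y_{\tau,\pi}=\sum_{F,\nu} t^{|F|/2} \langle Y_{\tau_F,\pi \cup \nu},\delta_\nu \rangle.
\end{displaymath}
The contraction of this tensor with $\delta_\rho$ is $\kappa(T_t(\tau,\pi,\rho))$.
\endproof

\begin{Lemma} \label{lemma_group}
We have $T_sT_t=T_{s+t}$ for all $s,t \in \R$.
\end{Lemma}

\proof
Both sides are polynomials, so we may assume $s,t>0$. Choose $r,a>w$. Then the $\delta_\rho$ are linearly independent, so that $K_a=\D^*$. By Lemma \ref{lemma_existence}, any $\kappa \in \D^*$ is a cumulant of a template $\mu$ on $J(r+2a,a)$.

The series $\phi=\mathcal R_t \mathcal R_s\theta$ solves $\phi(x)=\theta(x,\sqrt t \, \phi(x),\sqrt s \, \phi(x))$. There is $u \in \U_{r+2a}$ with
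\begin{displaymath}
u\big(x,\sqrt{s+t} \, y,0\big)=\big(x,\sqrt t \, y,\sqrt s \, y\big) \quad \text{for all } x \in \K^r, \ y \in \K^a.
\end{displaymath}
Hence $\mathcal R_t \mathcal R_s\theta=\mathcal R_{s+t} \mathcal R_0(\theta \circ u)$. Since $\mu$ is invariant, its images under $\mathcal R_t \mathcal R_s$ and $\mathcal R_{s+t} \mathcal R_0$ agree. Cumulants on $J(r,a)$ are unique, so Lemma \ref{lemma_implicit} gives $\kappa \circ T_sT_t=\kappa \circ T_{s+t}$.
\endproof

Assume from now on that $n=p+a$ and $w \leq \beta(p+1)$. Let $L$ be distributed according to $\gamma_a$ and put $W:=LL^*$. For a standard Gaussian $L$, the matrix $W$ would have the Wishart density with $n$ degrees of freedom, which is proportional to
\begin{displaymath}
\det(W)^{\beta(n-a+1)/2-1} e^{-\beta \tr W/2}.
\end{displaymath}
The additional factor $\det(W)^{\beta/2}$ in $\gamma_a$ turns $W$ into a standard $a \times a$ Wishart matrix with $n+1$ degrees of freedom.

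We use the following theorem from \cite{glm} (for $\K=\C$) and \cite[Theorem 2]{matsumoto} (for $\K=\R$), see also \cite[Section 2.3]{cms}. If $2k \leq \beta(p+1)$, then $W^{-1}$ has finite moments of order $k$, and for every matching $\rho$ of $2k$ points
\begin{equation} \label{eq_wishart}
\E \bigotimes_{\{v,v'\} \in \rho} W^{-1}=\sum_{\rho'} \omega(\rho,\rho') \, \delta_{\rho'},
\end{equation}
where $\omega$ is the inverse of the matrix $(-1)^k(1-\beta-p)^{c(\rho,\rho')}$. In other words, $\omega$ is the matrix of $B_p^{-1}$.

\begin{Lemma} \label{lemma_wishart}
Let $\kappa$ be a cumulant of a template $\mu$ on $J(n,a)$. The image $\hat\mu$ of $\gamma_a \times \mu$ under $(L,\eta) \mapsto W^{-1/2}\eta$ is a template with cumulant $\kappa \circ B_p^{-1}$.
\end{Lemma}

\proof
A polynomial of weight $\leq w$ has degree $\leq w$, and $\E \|W^{-1/2}\|^w<\infty$. Hence $\hat\mu$ is a template. Its moments are obtained by replacing $Y_{\tau,\pi}$ with
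\begin{displaymath}
\hat Y_{\tau,\pi}:=\E \, (W^{-1/2})^{\otimes V} Y_{\tau,\pi},
\end{displaymath}
where the factors at black vertices are conjugated. In the contraction with $\delta_\rho$, the two factors belonging to a normal edge combine to $W^{-1}$. By \eqref{eq_wishart},
\begin{displaymath}
\langle \hat Y_{\tau,\pi},\delta_\rho \rangle=\sum_{\rho'} \omega(\rho,\rho') \, \kappa(\tau,\pi,\rho')=\kappa\big(B_p^{-1}(\tau,\pi,\rho)\big).
\end{displaymath}
\endproof

\proof[Proof of Proposition \ref{prop_templates}]
Lemma \ref{lemma_group} shows that $T_{-1}=T_1^{-1}$.

Let $L_0:\K^p \oplus \K^a \to \K^a$ be the projection. Every $L$ of rank $a$ can be written as $W^{1/2}L_0u$ with $u \in \U_n$. The measure $\gamma_a$ is obtained by taking $u$ Haar distributed and independent of $W$. The germ $uZ(L,\eta)$ is given by the equation $y=\theta(x,y)$, where $\theta:=W^{-1/2}\eta \circ u^{-1}$. Therefore
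\begin{displaymath}
m(\Gamma)(Z(L,\eta))=m(\Gamma)(\mathcal R_1\theta).
\end{displaymath}
By Lemma \ref{lemma_implicit}, this is a fixed polynomial in $\theta$ of weight, and hence degree, at most $w$. Together with $\E\|W^{-1}\|^{w/2}<\infty$, this proves (a).

Since $\mu$ is invariant, $\theta$ is distributed according to $\hat\mu$. By Lemmas \ref{lemma_wishart} and \ref{lemma_implicit}, $\kappa \circ B_p^{-1}T_1$ is a cumulant of the template $(\mathcal R_1)_*\hat\mu$ on $J(p,a)$. Now (b) follows from \eqref{eq_moments}.

The same two lemmas, combined with Lemma \ref{lemma_existence}, show that composition with $T_1$ and composition with $B_p^{-1}$ map $K_a$ into itself. Both maps are injective and $K_a$ is finite-dimensional. Hence their inverses, which are composition with $T_{-1}$ and with $B_p$, also preserve $K_a$. The functional $\Gamma \mapsto m(A_p^+\Gamma)(\phi)$ belongs to $K_a$, with
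\begin{equation} \label{eq_orbit}
Y_{\tau,\pi}=\sum_{\pi'} \Wg_p(\pi,\pi') \langle \phi^\tau,\delta_{\pi'} \rangle.
\end{equation}
It follows that $\kappa_\phi \in K_a$, and Lemma \ref{lemma_existence} gives (c).
\endproof

\section{Some closed formulas} \label{sec_examples}

Let first $\K=\R$, and let $\tau$ be the shape with $2k$ vertices having two legs each. The row sums of the matrix defining $B_r$ on this shape are
\begin{displaymath}
b_k(r):=r(r-2) \cdots (r-2k+2)=2^k k! \binom{r/2}{k}.
\end{displaymath}
Hence $B_r$ acts by the scalar $b_k(r)$ on every sum $\sum_\pi x_\pi (\tau,\pi,\rho)$ whose class in $\D$ does not depend on $\rho$.

\proof[Proof of Corollary \ref{cor_mean}]
Let $\Lambda_k:=(\tau,\pi_0,\rho)$, where $\pi_0$ joins the two legs of each vertex. Then $m(\Lambda_k)=|\tr h|^{2k}$. The class of $A_l\Lambda_k$ does not depend on $\rho$. Since $c(\pi_0,\pi)$ is additive under disjoint unions,
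\begin{displaymath}
\Delta(B_l^{-1}T_1A_l\Lambda_k)=\frac{1}{b_k(l)} \sum_{i+j=k} \binom{k}{i} A_l\Lambda_i \otimes A_l\Lambda_j.
\end{displaymath}

Averaging over $\U_p$ is the orthogonal projection onto the span of the $\delta_\pi$. By \eqref{eq_orbit}, the uniform measure on the $\U_p$-orbit of $\phi$ thus has the cumulant $\Gamma \mapsto m(A_p^+\Gamma)(\phi)$. Restriction to $\R^l \subset \R^p$ preserves cumulants. By \eqref{eq_moments}, $m(A_p^+A_l\Lambda_i)$ is therefore the mean of $|\tr(h|_E)|^{2i}$ over all tangent $l$-planes $E$. This shows that
\begin{displaymath}
I_{A_l\Lambda_i}(M)=\frac{b_i(p)}{\sigma_p} \mathcal M_i(M),
\end{displaymath}
and Theorem \ref{mainthm_general} gives the result.
\endproof

The Chern--Federer formula is recovered in the same way. For a permutation $s$ of the vertices, let $\pi_s$ join the first leg of $v$ to the second leg of $s(v)$, and put $\Xi_k:=\frac{1}{k!}\sum_s \sgn(s) (\tau,\pi_s,\rho)$. Then $m(\Xi_k)$ is a multiple of the integrand of degree $2k$ in Weyl's tube formula. We have
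\begin{displaymath}
A_p\Xi_k=p(p-1) \cdots (p-2k+1)\Xi_k, \quad B_p\Xi_k=b_k(p)\Xi_k, \quad \Delta \Xi_k=\sum_{i+j=k} \Xi_i \otimes \Xi_j.
\end{displaymath}
For $2k \leq p$ this gives $I_{\Xi_k}(M)=(2\pi)^{-k}\sigma_{p-2k}^{-1} \int_M m(\Xi_k)$, and Theorem \ref{mainthm_nijenhuis} becomes Nijenhuis' version of the formula.

We return to $\K=\R$ or $\C$ and check that the bound in Theorem \ref{mainthm_general} is optimal. Let $M,N$ be hypersurfaces such that $N$ is totally geodesic and $M$ is not. If $M$ and $gN$ meet at an angle $\vartheta$ with common tangent space $E$, then the second fundamental form of $M \cap gN$ has norm $\big|h|_E\big|/\sin \vartheta$, where $h$ is that of $M$. In \eqref{eq_coarea}, $E$ and $\vartheta$ are independent, and the density of $\vartheta$ near $0$ is of order $\vartheta^{\beta(l+2)-1}$. Hence the kinematic integral of the $w$-th power of this norm is infinite for $w \geq \beta(l+2)$. This includes every even $w>\beta(l+1)$.

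Finally, Gaussian templates describe random algebraic varieties. A \emph{Kostlan polynomial} of degree $d$ is a centered Gaussian homogeneous polynomial on $\K^{n+1}$ with covariance $(z \cdot \bar z')^d$, circularly symmetric if $\K=\C$. A \emph{dipole} of size $j$ is a pair of vertices with $j$ legs each, joined by $j$ tangential edges. A \emph{necklace} is a connected diagram whose tangential edges form a disjoint union of dipoles.

\begin{Theorem} \label{thm_kostlan}
Let $Z$ be the zero set in $S^n$ or $\mathbb{CP}^n$ of independent Kostlan polynomials of positive degrees $d_1,\ldots,d_a$, and let $p=n-a \geq 1$. Let $\kappa$ be the functional which is multiplicative under disjoint unions, takes the value
\begin{displaymath}
\sum_{i=1}^a \prod_{r=1}^s (d_i-1)(d_i-2) \cdots (d_i-j_r+1)
\end{displaymath}
on a necklace with dipoles of sizes $j_1,\ldots,j_s$, and vanishes on all other connected diagrams. If $\Gamma$ has weight $\leq \beta(p+1)$, then
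\begin{displaymath}
\E \int_Z m(\Gamma)=\sigma_p (d_1 \cdots d_a)^{\beta/2} \, \kappa(B_p^{-1}T_1A_p\Gamma).
\end{displaymath}
If $\Gamma$ has weight $\leq p$, then $\E \, I_\Gamma(Z)=(d_1 \cdots d_a)^{\beta/2} \kappa(\Gamma)$.
\end{Theorem}

\proof
In an affine chart, write the $i$-th polynomial as $\sqrt{d_i} \, (\xi_i+L_iz-\eta_i(z))$, where $\eta_i$ has order $\geq 2$. Expanding $(1+z \cdot \bar z')^{d_i}$ shows that the homogeneous parts are independent, that $\xi_i$ has variance $1/d_i$, and that $L$ is standard Gaussian. The covariance of $D^j\eta_i(0)$ is $(d_i-1) \cdots (d_i-j+1) \sum_\pi \delta_\pi$, where $\pi$ runs over the $j!$ matchings which form a dipole.

By Wick's formula, the moments of $\eta$ are sums over the ways to group the vertices into dipoles, each dipole carrying an index $i$. A normal edge forces the indices at its ends to agree. Hence $\kappa$ is a cumulant of the law $\mu$ of $\eta$.

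By invariance and the Kac--Rice formula \cite[Chapter 6]{aw}, $\E \int_Z m(\Gamma)$ is the product of $\sigma_n$, the density of $\xi$ at $0$, and
\begin{displaymath}
\E\Big(\det(LL^*)^{\beta/2} \, m(\Gamma)(Z(L,\eta))\Big).
\end{displaymath}
Up to a factor depending only on $\K$, $n$ and $a$, this product is
\begin{displaymath}
(d_1 \cdots d_a)^{\beta/2} \iint m(\Gamma)(Z(L,\eta)) \, d\gamma_a(L) \, d\mu(\eta).
\end{displaymath}
The case $d_1=\cdots=d_a=1$, $\Gamma=\emptyset$ shows that the factor is $\sigma_p$. Proposition \ref{prop_templates}(b) gives the first formula. The second follows by applying it to $A_p^{-1}T_{-1}B_p\Gamma$.
\endproof

\end{document}
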